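\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\adj}{\mathcal J}
\newcommand{\kk}{\mathbf k}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Adjoint ideals and log terminal blowups\\ in regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which large powers of an ideal in a regular local ring are, up to integral closure, multiplier ideals with a prescribed rational parameter. The answer is governed by a log terminal condition on the normalized blowup. This extends a theorem of Hyry, Nakamura and Ojala on adjoint ideals in dimension two to rational parameters and to smooth varieties of any dimension. In dimension two our bound on the exponent is optimal. In higher dimensions we show that some bound is needed, and that in characteristic zero it must in general depend on the ideal.
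\end{abstract}

\section{Introduction}

Every multiplier ideal $\adj(cI)$ in a regular local ring is integrally closed, and one would like to recognize the ideals which arise in this way. If the parameter $c$ is allowed to vary, then in dimension two all integrally closed ideals occur, by work of Lipman and Watanabe \cite{LW} and Favre and Jonsson \cite{FJ}. Tucker extended this to log terminal surfaces \cite{T}. From dimension three on there are obstructions coming from syzygies, found by Lazarsfeld and Lee \cite{LL}.

For the fixed parameter $c=1$, that is, for Lipman's adjoint ideals, the two-dimensional problem was solved by Hyry, Nakamura and Ojala \cite[Theorems 1 and 2]{HNO}. A power $J^n$ of a complete ideal of finite colength is an adjoint exactly when it is the adjoint of $J^{n+1}:\adj(J)$, and this happens for large $n$ exactly when the blowup of $J$ is Gorenstein. In higher dimensions they gave a sufficient condition, namely that $J$ be normal with a blowup having rational Gorenstein singularities, and they exhibited an adjoint ideal whose blowup is not Gorenstein \cite[Proposition 2 and Example 1]{HNO}. We know of no earlier necessary and sufficient condition for general ideals in higher dimensions, or for a prescribed fractional parameter.

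Our aim is to give one. Let $J$ be an ideal in a regular local ring $(A,\fkm)$ of dimension $d$, and let $c>0$ be a rational number with denominator $m$. We attach to these data explicit ideals $I_n$. For $c=1$ they are
$$I_n=\ol{J^{n+d-1}}:\adj(J^{d-1})$$
in characteristic zero and in dimension two. Theorem~\ref{main} says that, for $n\ge n_0$, the equation $\ol{J^n}=\adj(cI)$ has a solution $I$ if and only if $I_n$ is one, and that $I_n$ is then the largest solution. For $\fkm$-primary ideals in any two-dimensional regular local ring we can take $n_0=m$. For $c=1$ this is the criterion of \cite{HNO}. On a smooth variety of characteristic zero we can take $n_0=N(d,m)\max v(J)$, where $v$ runs over the Rees valuations of $J$. In characteristic $p\nmid m$ the bound is explicit: it is $d(p-1)$ when $c=1$ and $J$ is normal.

Theorem~\ref{blowup} translates this into geometry. The ideals $\ol{J^n}$ are multiplier ideals with parameter $1/m$ for all large $n$ if and only if the normalized blowup $Y$ of $J$ satisfies the $m$-th log terminal condition of de Fernex and Hacon \cite{dFH}. Otherwise this happens for no $n\ge n_0$. In characteristic zero the large powers of $J$ can thus be realized with a bounded denominator precisely when $Y$ is of klt type (Corollary~\ref{klt}).

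The proximity calculus of \cite{HNO} depends on a formula for the point basis of an adjoint, which is not available here. We prove instead that a multiplier ideal which is a high power has the expected value at each of its own Rees valuations. This should be distinguished from the question, studied in \cite{HS}, of whether the Rees valuations of $I$ determine $\adj(I)$. The three proofs use computation sequences, the ascending chain condition for log canonical thresholds, and the Cartier operator, respectively.

One would most like the criterion to hold for all $n$, or at least beyond a bound depending only on $d$ and $m$. The last section shows that both statements are false. In dimension two the bound $n_0=m$ cannot be lowered (Example~\ref{sharp}). In dimension three there is an adjoint ideal none of whose large powers is an adjoint (Example~\ref{three}). In dimension five and characteristic zero no bound works for all $J$, even for $c=1$ (Proposition~\ref{five}). Our constant $N(d,m)$ is not explicit, and for $d\ge 3$ we leave open mixed characteristic and the case $p\mid m$.

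All ideals below are nonzero, $J$ is a proper ideal, and $d\ge2$. A bar denotes integral closure. We call $A$ \emph{geometric} if it is the local ring of a closed point on a smooth variety over an algebraically closed field $\kk$.

\section{Preliminaries}

We collect here the notation and the known results that will be used.

\medskip\noindent
{\bf (2.1)}\quad
By a \emph{valuation} we mean a valuation $w$ of the fraction field $K$ of $A$, with value group $\mathbb Z$, whose valuation ring contains $A$ and is essentially of finite type over $A$. We write $k_w\ge0$ for the value of its Jacobian ideal over $A$. On a normal birational model $X$ the relative canonical divisor is $K_X=\sum k_wE_w$, where $E_w$ is the prime divisor belonging to $w$. The multiplier ideal is
$$\adj(cI)=\{f\in A\mid w(f)+k_w+1>c\,w(I)\ \text{for all } w\},$$
and $\adj(I)$ is the adjoint of \cite{L2}. When a log resolution of $I$ exists, it is enough to test the divisors on it. We use the same notation on a smooth affine variety. There we define $\adj(\Delta+tJ)$, for an effective $\mathbb Q$-divisor $\Delta$ and $t\ge0$, by replacing $c\,w(I)$ with $w(\Delta)+t\,w(J)$.

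\medskip\noindent
{\bf (2.2)}\quad
Suppose that $A$ is geometric or that $d=2$. The normalized blowup $Y$ of $J$ is the blowup of $\ol{J^s}$ for some $s\ge1$. One can take $s=1$ if $J$ is normal. The sheaf $\Oh_Y(1)=J\Oh_Y$ is ample. The components of its zero locus give the \emph{Rees valuations} $v$ of $J$, and they include all exceptional divisors of $Y$. The ideal $\ol{J^n}$ is defined by the inequalities $v(f)\ge nv(J)$.

We say that $Y$ is \emph{log terminal at level $m$} if the ideal sheaf $\Oh_Y(-mK_Y)$ satisfies
$$w(\Oh_Y(-mK_Y))<m(k_w+1)\quad\text{for all } w.$$
In characteristic zero this is the condition $\adj_m(Y)=\Oh_Y$ of \cite[Section 4]{dFH}. It is then tested on one log resolution, so it spreads out over a neighbourhood of the closed point. By \cite[Theorem 1.2]{dFH} it holds for some $m$ if and only if $Y$ is \emph{of klt type}, that is, $(Y,\Theta)$ is klt for some effective $\mathbb Q$-divisor $\Theta$.

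\medskip\noindent
{\bf (2.3)}\quad
Let $d=2$ and let $I$ be $\fkm$-primary. We refer to \cite{L1} and \cite[Section 2]{HNO} for the following. Blowing up the base points of $I$ gives a log resolution $X$, with $I\Oh_X=\Oh_X(-D)$. The letters $B,B',C,P$ denote base points, which are ordered by inclusion. We write $B\prec C$ if $C$ is proximate to $B$; this implies $B\subsetneq C$. The residue degree is $[C:B]$.

Let $E_B$ and $E_B^*$ be the strict and total transforms of the curve created by blowing up $B$. For $N=\sum N_BE_B=\sum\nu_BE_B^*$ set $\deg_BN=(N\cdot E_B)/[B:A]$. Then
\begin{equation}\label{prox}
N_B=\nu_B+\sum_{B'\prec B}N_{B'},\qquad \deg_BN=-\nu_B+\sum_{B\prec C}[C:B]\nu_C .
\end{equation}
We have
$$b_B:=-\deg_BE_B=1+\sum_{B\prec C}[C:B],\qquad \deg_BK_X=b_B-2.$$
The divisor $D$ is \emph{antinef}: $\deg_BD\le0$ for all $B$. The inequality is strict if no base point is proximate to $B$.

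For an integral exceptional divisor $L$ there is a smallest integral antinef exceptional divisor $G\ge L$. It is reached from $L$ by repeatedly adding a curve $E_B$ on which the current divisor has positive degree. Moreover, $\Gamma(X,\Oh_X(-L))=\Gamma(X,\Oh_X(-G))$, and this ideal generates $\Oh_X(-G)$ (see \cite[Lemma 1.2]{LW} and \cite[Section 18]{L1}).

\medskip\noindent
{\bf (2.4)}\quad
In characteristic zero we use the relative Kawamata--Viehweg vanishing theorem and the following three results. Let $X\to Y$ be a projective birational morphism of normal quasi-projective varieties.
\begin{enumerate}
\item[(i)] If $X$ is smooth and $(X,\Theta_X)$ is klt, then there is a birational contraction $X\dashrightarrow W$ over $Y$ with the following properties: $W$ is $\mathbb Q$-factorial and projective over $Y$, the pair $(W,\Theta_W)$ is klt, and $K_W+\Theta_W$ is nef over $Y$. Here $\Theta_W$ is the pushforward of $\Theta_X$ \cite[Theorem 1.2]{BCHM}.
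\item[(ii)] If a $\mathbb Q$-Cartier divisor $\Xi$ on $X$ is nef over $Y$ and its pushforward to $Y$ is $\le0$, then $\Xi\le0$ \cite[Lemma 3.39]{KM}.
\item[(iii)] There is a rational number $\delta=\delta(d,m)\in(0,1)$ with the following property. Let $W$ be a $\mathbb Q$-factorial variety of dimension $d$, and let $\Theta\ge0$ have coefficients in $\frac1{2m}\mathbb Z$. If $(W,(1-\delta)\Theta)$ is log canonical, then so is $(W,\Theta)$. Indeed, by \cite[Theorem 1.1]{HMX} the log canonical thresholds of such divisors do not accumulate to $1$ from below.
\end{enumerate}

\medskip\noindent
{\bf (2.5)}\quad
Let $A$ be geometric of characteristic $p$, and let $q=p^e$ with $e\ge1$. Fix a generator $dx$ of $\Omega^d_{A/\kk}$. The order of the form $f\,dx$ at a valuation $w$ is $w(f\,dx)=w(f)+k_w$. The $e$-th iterate $\kappa\colon\Omega^d_{K/\kk}\to\Omega^d_{K/\kk}$ of the Cartier operator is additive, satisfies $\kappa(f^q\eta)=f\kappa(\eta)$, and preserves $A\,dx$ (see \cite[Section 1.3]{BK}).

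Let $V$ be the valuation ring of $w$. Take $y_1,\ldots,y_d\in V$ whose differentials form a basis of $\Omega_{V/\kk}$. The monomials $y^\alpha$ with $0\le\alpha_i<q$ form a basis of $V$ over $V^q$. If $\eta=\sum c_\alpha^qy^\alpha dy$, then $\kappa(y^{(q-1,\ldots,q-1)-\alpha}\eta)=c_\alpha\,dy$. Since $w(\eta)\ge qj$ if and only if $w(c_\alpha)\ge j$ for all $\alpha$, we get
\begin{equation}\label{cartier}
\min_{0\le\alpha_i<q}w(\kappa(y^\alpha\eta))=\lfloor w(\eta)/q\rfloor .
\end{equation}

\section{Main results}

Fix $J$ and a rational number $c>0$. For $n\ge1$ define
$$I_n=\{f\in A\mid c\,v(f)\ge nv(J)+k_v\ \text{for all Rees valuations $v$ of $J$}\}.$$

\begin{lemma}\label{formal}
We have $\adj(cI_n)\subset\ol{J^n}$. Equality holds if and only if $c\,w(I_n)<nw(J)+k_w+1$ for all valuations $w$. It holds whenever $\ol{J^n}=\adj(cI)$ for some $I\subset I_n$.
\end{lemma}

\begin{proof}
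If $f\in\adj(cI_n)$ and $v$ is a Rees valuation, then $v(f)+k_v+1>nv(J)+k_v$, so $v(f)\ge nv(J)$. This gives the inclusion. By (2.1) the stated inequalities express the opposite inclusion. Finally, $I\subset I_n$ implies $\adj(cI)\subset\adj(cI_n)$.
\end{proof}

The task is therefore to show that every solution $I$ lies in $I_n$. Since $\adj(\frac amI)=\adj(\frac1mI^a)$, it is enough to do so for $c=1/m$. We begin with dimension two, where we adapt the method of computation sequences.

\begin{proposition}\label{dimtwo}
Let $d=2$ and let $J$ be $\fkm$-primary. If $\ol{J^n}=\adj(\frac1mI)$ and $n\ge m$, then $v(I)/m\ge nv(J)+k_v$ for every Rees valuation $v$ of $J$.
\end{proposition}

\begin{proof}
As $\ol{J^n}$ has finite colength, finitely many of the conditions in (2.1) define it, and we may take them all to have $w(\fkm)>0$. Adding a high power of $\fkm$ to $I$ thus does not change the multiplier ideal, and it does not increase $v(I)$. So we may assume that $I$ is $\fkm$-primary.

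Apply (2.3) to $L=\lfloor D/m\rfloor-K_X$. Then $G=nF$, where $J\Oh_X=\Oh_X(-F)$, and $v$ belongs to a curve $E_P$ with $\deg_PF<0$. We have to prove $G_P=L_P$. Suppose that $G_P>L_P$. By minimality $G-E_P$ is not antinef, and it can have positive degree only on $E_P$. Hence
\begin{equation}\label{big}
b_P>-\deg_PG\ge n\ge m .
\end{equation}

For an effective exceptional divisor $Z$ put $\chi(Z)=-L\cdot Z-\frac12(Z+K_X)\cdot Z$. Then
\begin{equation}\label{step}
\begin{split}
\frac{\chi(Z)-\chi(Z-E_B)}{[B:A]}&=1-\deg_B(L+Z-E_B)\\
&=-1-\deg_B(\lfloor D/m\rfloor+Z).
\end{split}
\end{equation}
The first equality shows that $\chi$ does not increase along the sequence leading from $L$ to $G$, so $\chi(G-L)\le0$. We can therefore choose an effective $Z$ which is minimal with the property
$$\chi(Z)<0,\qquad\text{or}\qquad\chi(Z)=0\ \text{ and }\ Z_P>0.$$
Clearly $Z\ne0$. Suppose that $Z_B>0$. Minimality gives $\chi(Z-E_B)>\chi(Z)$ if $B\ne P$, and $\chi(Z-E_B)\ge0\ge\chi(Z)$ if $B=P$. By \eqref{step}, $\deg_B(\lfloor D/m\rfloor+Z)$ is at least $0$ in the first case and at least $-1$ in the second.

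Let $W$ be the positive part of $m(\lfloor D/m\rfloor+Z)-D$. It has the same support as $Z$. Passing to the positive part does not lower the degree on a curve in this support. So for $W_B>0$ we have
\begin{equation}\label{W}
\deg_BW\ge-\deg_BD\ge0\quad\text{if }B\ne P,\qquad \deg_BW\ge-m\quad\text{if }B=P.
\end{equation}
Write $W=\sum\nu_BE_B^*$. From \eqref{prox} and \eqref{W} we obtain:
\begin{enumerate}
\item[(i)] If $W_B=0$, then $\nu_B\le0$, and $\nu_B<0$ if $B$ is proximate to some $B'$ with $W_{B'}>0$.
\item[(ii)] If $W_B>0$ and $B\ne P$, then $\nu_B\le\deg_BD+\sum_{B\prec C}[C:B]\nu_C$.
\end{enumerate}
If $\nu_P\le0$, descending induction would give $\nu_B\le0$ for all $B$, and so $W\le0$, which is false. Therefore $\nu_P\ge1$, and $W_P>0$ by (i).

Next we claim that $\nu_B<0$ whenever $B\supsetneq P$ and $W_B>0$. Use descending induction again. Each $C$ proximate to $B$ has $\nu_C<0$, by induction if $W_C>0$ and by (i) otherwise. If there is no such $C$, then $\deg_BD<0$. In either case (ii) gives the claim.

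By the claim and (i), $\nu_C\le-1$ for all $C$ proximate to $P$. Thus
$$-m\le\deg_PW=-\nu_P+\sum_{P\prec C}[C:P]\nu_C\le-b_P,$$
contradicting \eqref{big}.
\end{proof}

In characteristic zero we need a consequence of vanishing, of the kind familiar from proofs of Skoda's theorem (compare \cite{L2} and \cite[Section 9.6]{Laz}).

\begin{lemma}\label{generation}
Let $U$ be a smooth affine variety of dimension $d$ and characteristic zero, $J$ an ideal on $U$, and $\Delta$ an effective $\mathbb Q$-divisor. If $t\ge d-1$ is rational and $v$ is a Rees valuation of $J$, then
$$v(\adj(\Delta+tJ))=\lfloor v(\Delta)+tv(J)\rfloor-k_v.$$
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon X\to U$ of $\Delta$ and $J$, with $J\Oh_X=\Oh_X(-F)$. It induces a morphism $g\colon X\to Y$ to the normalized blowup. Set
$$\mathcal L_i=\Oh_X(K_X-\lfloor\pi^*\Delta+(t-i)F\rfloor),\qquad\mathcal F=g_*\mathcal L_0 .$$
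For $0\le i\le d-1$ the divisor $-\pi^*\Delta-(t-i)F$ is nef over $U$. So $\mathcal L_i$ has no higher direct images on $U$ or on $Y$. Since $g_*\mathcal L_i=\mathcal F(-i)$, we get $H^i(Y,\mathcal F(-i))=0$ for $1\le i\le d-1$. This also holds for $i\ge d$, as the fibres of $Y\to U$ have dimension less than $d$. By Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz}, $\mathcal F$ is generated by $\Gamma(Y,\mathcal F)=\adj(\Delta+tJ)$. Now take the stalk at the generic point of $E_v$.
\end{proof}

In the next proof we first show that the multiplier ideal is defined by valuations for which $k_w/w(J)$ is bounded in terms of $d$ and $m$. We then trade a small part of $I$ for a power of $J$, so that Lemma~\ref{generation} applies. The device of lowering a boundary and restoring it by (2.4)(iii) is standard in birational geometry.

\begin{proposition}\label{charzero}
Let $A$ be geometric of characteristic zero, and set $\lambda=1+d/\delta(d,m)$. Let $v$ be a Rees valuation of $J$. If $\ol{J^n}=\adj(\frac1mI)$ and
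$$n>(d-1)(1+m\lambda v(J)),$$
then $v(I)/m\ge nv(J)+k_v$.
\end{proposition}

\begin{proof}
Extend the ideals to a smooth affine variety $U$ on which the equality still holds. For general $f_1,f_2\in I$ the divisor $\Delta=\frac1{2m}\dv(f_1f_2)$ satisfies $\adj(\Delta)=\ol{J^n}$ (see \cite[Proposition 9.2.26]{Laz}) and $v(\Delta)=v(I)/m$. For any valuation $w$ set $e_w=w(\Delta)-nw(J)$. We must prove $e_v\ge k_v$. The inclusion $J^n\subset\adj(\Delta)$ means that
\begin{equation}\label{upper}
e_w<k_w+1\quad\text{for all } w.
\end{equation}
Let $u$ be any Rees valuation of $J$. Applying Lemma~\ref{generation} to $\adj(J^{d-1})\subset\Oh_U$ and to $\adj(\Delta+(d-1)J)\subset\ol{J^n}$ gives
\begin{equation}\label{rees}
k_u\le(d-1)u(J),\qquad k_u-e_u\le(d-1)u(J).
\end{equation}

\smallskip
\emph{Step 1.} Take a projective log resolution $X\to U$ of $\Delta$ and $J$. It factors through the normalized blowup $Y$. Let $T_X$ be the sum of the prime divisors which are exceptional over $U$ or on which $J$ vanishes. Let $\Gamma_X$ be the part of the pullback of $\Delta$ having no component in $T_X$. Its coefficients are less than $1$ by \eqref{upper}. Hence $(X,(1-\delta)(T_X+\Gamma_X))$ is klt. Let $W$ be a model over $Y$ as in (2.4)(i), and let $T$ and $\Gamma$ be the pushforwards of $T_X$ and $\Gamma_X$. By (2.4)(iii), $(W,T+\Gamma)$ is log canonical.

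Let $\Sigma$ be the set of valuations belonging to the components of $T$. Write $J\Oh_W=\Oh_W(-F)$, and let $\Delta_W$ be the pullback of $\Delta$. Both $F$ and $\Delta_W$ are numerically trivial over $Y$. Therefore
\begin{align*}
\Xi&=K_W+(1-\delta)(T+\Gamma-\Delta_W+nF)-dF\\
&=\sum_{w\in\Sigma}\bigl(k_w+(1-\delta)(1-e_w)-d\,w(J)\bigr)E_w
\end{align*}
is nef over $Y$. The components of $T$ which are not exceptional over $Y$ belong to Rees valuations $u$. By \eqref{rees} we have $k_u-(1-\delta)e_u\le(d-1)u(J)$, and $u(J)\ge1$, so their coefficients in $\Xi$ are negative. Thus $\Xi\le0$ by (2.4)(ii). Since $1-e_w>-k_w$, we obtain $\delta k_w<d\,w(J)$ for $w\in\Sigma$. In particular $w(J)\ge1$, and
\begin{equation}\label{bounded}
e_w<k_w+1\le\lambda w(J)\quad\text{for all } w\in\Sigma.
\end{equation}

\smallskip
\emph{Step 2.} We show that the valuations in $\Sigma$ suffice to define $\adj(\Delta)$. Let $f\ne0$ be a regular function on $U$ with $w(f)+k_w+1>w(\Delta)$ for all $w\in\Sigma$. Then
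$$Q=\dv(f)+K_W+T+\Gamma-\Delta_W$$
is an effective $\mathbb Q$-Cartier divisor whose support contains $T$. For an arbitrary valuation $w$, log canonicity gives $k_w+1\ge w(K_W+T+\Gamma)$. Hence
$$w(f)+k_w+1-w(\Delta)\ge w(Q).$$
If $w(J)>0$, then the centre of $w$ lies in $T$, and $w(Q)>0$. If $w(J)=0$, then the left side is positive by \eqref{upper}. So $f\in\adj(\Delta)$.

\smallskip
\emph{Step 3.} Put $\theta=(d-1)/n<1$ and $t=\theta(n+\lambda)\ge d-1$. For all $w$,
$$(1-\theta)w(\Delta)+tw(J)=w(\Delta)+\theta(\lambda w(J)-e_w).$$
By \eqref{bounded} this is at least $w(\Delta)$ for $w\in\Sigma$. Step 2 therefore gives $\adj((1-\theta)\Delta+tJ)\subset\adj(\Delta)=\ol{J^n}$. Evaluating at $v$ by Lemma~\ref{generation}, we find
$$nv(J)\le v(\Delta)+\theta(\lambda v(J)-e_v)-k_v,$$
that is, $k_v\le(1-\theta)e_v+\theta\lambda v(J)$. As $k_v\ge0$, it follows that
$$k_v-e_v\le\frac{\theta\lambda v(J)}{1-\theta}=\frac{(d-1)\lambda v(J)}{n-d+1}<\frac1m .$$
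But $k_v-e_v\in\frac1m\mathbb Z$, so $e_v\ge k_v$.
\end{proof}

In positive characteristic no resolution is required. We use the stability of multiplier ideals under a twisted Cartier operator, which is the usual reason why they contain test ideals (compare \cite{HY}).

\begin{proposition}\label{charp}
Let $A$ be geometric of characteristic $p$, let $q>1$ be a power of $p$ with $m\mid q-1$, and let $s$ be as in {\rm(2.2)}. If $\ol{J^n}=\adj(\frac1mI)$ and $n\ge sd(q-1)$, then $v(I)/m\ge nv(J)+k_v$ for every Rees valuation $v$ of $J$.
\end{proposition}

\begin{proof}
Choose $g\in I^{(q-1)/m}$ with $v(g)=(q-1)v(I)/m$. An element $h\in A$ lies in $\adj(\frac1mI)$ if and only if $w(h\,dx)\ge\lfloor w(I)/m\rfloor$ for all $w$. In that case $w(gh\,dx)\ge q\lfloor w(I)/m\rfloor$, and \eqref{cartier} gives $w(\kappa(gh\,dx))\ge\lfloor w(I)/m\rfloor$. Hence
$$\kappa(g\,\ol{J^n}\,dx)\subset\ol{J^n}\,dx.$$

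Take $z\in J$ with $v(z)=v(J)$. The valuation ring $V$ of $v$ is a localization of the ring generated by the fractions $h/z^s$ with $h\in\ol{J^s}$. These fractions include all elements of $A$, so their differentials generate $\Omega_{V/\kk}$. We can thus choose the elements $y_1,\ldots,y_d$ of (2.5) among them. Since $n\ge sd(q-1)$, we have $z^ny^\alpha\in\ol{J^n}$ whenever $0\le\alpha_i<q$. Now \eqref{cartier}, applied to $\eta=gz^ndx$, yields
$$nv(J)+k_v\le\frac1q\Bigl(\frac{(q-1)v(I)}m+nv(J)+k_v\Bigr),$$
which is the desired inequality.
\end{proof}

The three propositions together give our criterion.

\begin{theorem}\label{main}
Let $J$ be a proper ideal in a regular local ring $(A,\fkm)$ of dimension $d$. Let $c>0$, and let $m$ be a positive integer with $mc\in\mathbb Z$. Assume one of the following, and define $n_0$ accordingly:
\begin{enumerate}
\item[\rm(a)] $d=2$ and $J$ is $\fkm$-primary. Set $n_0=m$.
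\item[\rm(b)] $A$ is geometric of characteristic zero. Set $n_0=N(d,m)\max v(J)$, where $v$ runs over the Rees valuations of $J$, and $N(d,m)$ is the least integer greater than $(d-1)(1+m\lambda)$, with $\lambda=1+d/\delta(d,m)$.
\item[\rm(c)] $A$ is geometric of characteristic $p\nmid m$. Set $n_0=sd(q-1)$, with $s$ and $q$ as in Proposition~\ref{charp}.
\end{enumerate}
Then for $n\ge n_0$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\ol{J^n}=\adj(cI)$ for some ideal $I$;
\item[$(2)$] $\ol{J^n}=\adj(cI_n)$;
\item[$(3)$] $c\,w(I_n)<nw(J)+k_w+1$ for all valuations $w$.
\end{enumerate}
Moreover, every ideal $I$ as in $(1)$ is contained in $I_n$.
\end{theorem}

\begin{proof}
Propositions \ref{dimtwo}--\ref{charp}, applied to $I^{mc}$, give the last assertion. The equivalences then follow from Lemma~\ref{formal}.
\end{proof}

\begin{remark}
In cases (a) and (b) we have $v(\adj(J^{d-1}))=(d-1)v(J)-k_v$ for all Rees valuations $v$, by \cite[(3.1.1)]{L2} and Lemma~\ref{generation}, respectively. For $c=1/m$ this gives
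$$I_n=\ol{J^{m(n+d-1)}}:\adj(J^{d-1})^m.$$
If $d=2$, $c=1$ and $J$ is complete, then $n_0=1$ and $I_n=J^{n+1}:\adj(J)$. We recover the criterion of \cite[Theorem 1]{HNO}, which is also expressed there by a divisibility condition and by proximity inequalities.
\end{remark}

We turn to the singularities of the blowup.

\begin{theorem}\label{blowup}
In the situation of Theorem~\ref{main} let $c=1/m$, and let $Y$ be the normalized blowup of $J$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $Y$ is log terminal at level $m$;
\item[$(2)$] $\ol{J^n}$ is a multiplier ideal with parameter $1/m$ for all large $n$;
\item[$(3)$] $\ol{J^n}$ is a multiplier ideal with parameter $1/m$ for some $n\ge n_0$.
\end{enumerate}
If $(3)$ holds for a given $n\ge n_0$, then it holds for every larger $n$.
\end{theorem}

\begin{proof}
Set $\mathfrak a=\Oh_Y(-mK_Y)$. Since $Y$ is normal, $I_n=\Gamma(Y,J^{mn}\mathfrak a)$. Hence
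$$w(I_n)\ge mn\,w(J)+w(\mathfrak a)$$
for all $w$. Condition (3) of Theorem~\ref{main} therefore implies $w(\mathfrak a)<m(k_w+1)$, which proves $(3)\Rightarrow(1)$. For large $n$ the sheaf $J^{mn}\mathfrak a$ is globally generated, and the displayed inequality is an equality for all $w$. This proves $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Finally, $J^mI_n\subset I_{n+1}$, so condition (3) of Theorem~\ref{main} passes from $n$ to $n+1$.
\end{proof}

In dimension two, comparison with \cite[Corollary 3]{HNO} shows that level one is the Gorenstein condition. In higher dimensions it is not (see Example~\ref{three}). The last part of the next result is a converse to the assertion on large powers in \cite[Proposition 2]{HNO}.

\begin{corollary}\label{klt}
Let $A$ be geometric of characteristic zero. Then $Y$ is of klt type if and only if infinitely many of the ideals $\ol{J^n}$ are multiplier ideals with rational parameters of bounded denominator. In this case $Y$ has rational singularities. If $Y$ is Gorenstein, then $\ol{J^n}$ is an adjoint ideal for all large $n$ if and only if $Y$ has rational singularities.
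\end{corollary}

\begin{proof}
Parameters of bounded denominator can all be replaced by a single parameter $1/m$. The first claim thus follows from Theorem~\ref{blowup} and (2.2), and the second from \cite[Theorem 5.22]{KM}. A Gorenstein $Y$ is log terminal at level one if and only if it is canonical, and by \cite[Corollary 5.24]{KM} this means that its singularities are rational.
\end{proof}

\section{Examples}

Here $A$ is the local ring of an affine space over $\kk$ at the origin. We use Howald's formula \cite{H}, whose toric proof works in every characteristic. It says that for a monomial ideal $I$ with Newton polyhedron $P$, the ideal $\adj(cI)$ is generated by the monomials $x^\alpha$ with $\alpha+(1,\ldots,1)$ in the interior of $cP$. For a monomial valuation $w$, the number $k_w+1$ is the sum of the weights.

We first show that the denominators in the theorem of Lipman--Watanabe and Favre--Jonsson can be forced to grow along the powers of one ideal.

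\begin{example}
Let $d=2$, let $\ell_1,\ldots,\ell_4$ be pairwise independent linear forms, and set $J=\prod_i((\ell_i)+\fkm^3)$. The Rees valuation $v_i$ gives $\ell_i$ weight $3$ and a second coordinate weight $1$. So $v_i(J)=6$ and $k_{v_i}=3$. If $\ell_i$ divides the initial form of $f$ exactly $o_i$ times, then $v_i(f)\le\ord(f)+2o_i$. Hence $\sum v_i(f)\le6\ord(f)$. For $c=1/m$ we get $\ord(I_n)\ge m(4n+2)$, so condition (3) of Theorem~\ref{main} fails at $w=\ord$. Thus every rational parameter realizing $J^n$ as a multiplier ideal has denominator greater than $n$.
\end{example}

The next two examples concern the size of $n_0$.

\begin{example}
Let $c=1/m$ and $n=(d-1)m-1\ge1$. Set
$$I=(x_1^{n(m+1)},x_2^{m(n+d)},\ldots,x_d^{m(n+d)}).$$
Then $x^\alpha\in\adj(cI)$ if and only if
$$\frac{m(\alpha_1+1)}{n(m+1)}+\frac{\alpha_2+\cdots+\alpha_d+d-1}{n+d}>1.$$
Since $n(m+1)=m(n+d-1)-1$, the coefficient of $\alpha_1$ exceeds $1/(n+d)$. So the inequality holds for $|\alpha|\ge n$. For $|\alpha|<n$ the left side is largest at $(n-1,0,\ldots,0)$, where it equals $1$. Thus $\adj(cI)=\fkm^n$, although $I\not\subset I_n=\fkm^{m(n+d-1)}$. The last assertion of Theorem~\ref{main} therefore requires $n_0\ge(d-1)m$ even for $J=\fkm$. For comparison, case (c) gives $n_0=dm$ for every normal ideal when $m+1$ is a power of $p$.
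\end{example}

\begin{example}\label{sharp}
In case (a) the equivalence itself fails at $n=m-1$, for $c=1/m$ and every $m\ge2$. Put $a=m^2+1$ and $b=a+m$, so that $(m+1)a-mb=1$. Let
$$J=\ol{(x^a,y^b)(x^m,y^{m+1})^2}.$$
Its Rees valuations $v$ and $v'$ have weights $(b,a)$ and $(m+1,m)$. We have $\ord(J)=a+2m$, $v(J)=b\ord(J)$ and $v'(J)=m(b+2m+2)$. For $(p_1,p_2)\in\mathbb R^2$ introduce the unimodular affine coordinates
\begin{align*}
\xi&=b(p_1-1)+a(p_2-1)-nv(J),\\
\zeta&=(m+1)(p_1-1)+m(p_2-1)-nv'(J).
\end{align*}
Then $p_1-1=2mn-m\xi+a\zeta$ and $p_2-1=(m+1)\xi+b(n-\zeta)$. A monomial $x^{p_1-1}y^{p_2-1}$ lies in $J^n$ if and only if $\xi,\zeta\ge0$. Consider
$$P=\{p_1\ge0,\ p_2\ge0,\ \zeta\ge-1,\ n\xi+\zeta\ge-1\}.$$
Its vertices are $(\xi,\zeta)=(-1-\frac1m,n-\frac1m)$, $(0,-1)$ and $(m-2,-1)$. So $mP$ is the Newton polygon of a monomial ideal $I$. The interior lattice points of $P$ are given by $p_1,p_2\ge1$, $\zeta\ge0$ and $n\xi+\zeta\ge0$. They satisfy $\xi\ge0$, because $\xi\le-1$ would give $\zeta\ge n$ and then $p_2<1$. Hence $\adj(cI)=J^n$.

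On the other hand, $v\le b\cdot\ord$ and $k_v=2b-m-1$. For every $r\ge1$ this gives
$$\ord(I_r)\ge m(r\ord(J)+2)-\frac{m(m+1)}b .$$
As $m(m+1)<b$ and the order is an integer, condition (3) of Theorem~\ref{main} fails at $w=\ord$ for every exponent $r$. So $J^{m-1}$ satisfies (1) but not (2), and no higher power of $J$ satisfies (1).
\end{example}

In dimension two all powers of an $\fkm$-primary adjoint ideal are adjoint ideals \cite[Corollary 1]{HNO}. This does not persist in dimension three.

\begin{example}\label{three}
Let $c=1$. The monomial $x^iy^jz^l$ lies in the adjoint of $(x^2,y^7,z^{10})$ if and only if $i\ge1$ or $10j+7l>18$. This adjoint is therefore
$$J=(x,y^2,yz^2,z^3)=\ol{(x,y^2,z^3)}.$$
The only Rees valuation $v$ of $J$ has weights $(6,3,2)$, so $I_n=\{f\mid v(f)\ge6n+10\}$. Let $w$ have weights $(2,1,1)$. From $v\le3w$ we get $w(I_n)\ge2n+4=nw(J)+k_w+1$. Thus $J$ is an adjoint ideal, but $\ol{J^n}$ is not one for any $n\ge n_0$.

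By contrast, the ideal $J'=\ol{(x,y^2,z^2)}$ of \cite[Example 1]{HNO} has a normal blowup which is not Gorenstein, while Howald's formula gives $\ol{J'^{\,n}}=\adj((x^{n+2},y^{2n+3},z^{2n+3}))$ for all $n$. That blowup is log terminal at level one.
\end{example}

We end by showing that in case (b) the bound has to depend on $J$. We use a quotient of a product of curves on which a sign condition kills the sections of a line bundle, in the spirit of an example of Ein and Lazarsfeld \cite{EL}.

\begin{proposition}\label{five}
Let $d=5$, let $\kk$ have characteristic zero, and let $c=1$. For every odd $n\ge3$ there is an $\fkm$-primary ideal $J$ such that $\ol{J^n}$ is an adjoint ideal but $\ol{J^n}\ne\adj(I_n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local model.} Write $n=2\ell-3$. Let $Q=\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, with coordinates $(a_0:a_1)$, $(b_0:b_1)$ and $(y_0:y_1:y_2)$. Let $\mathbb L$ be the total space of $\Oh_Q(-1,-1,-\ell)$, with fibre coordinate $t$. Choose a squarefree binary form $f$ of degree $2n$. Define a finite flat cover $\tilde X\to\mathbb L$ by adjoining sections $u$ of $\Oh(n,0,0)$ and $z$ of $\Oh(0,n,0)$ subject to
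\begin{equation}\label{cover}
\begin{split}
u^2-ty_0^{\ell-1}y_1a_0^{n+1}b_0\,u&=f(a_0,a_1),\\
z^2-ty_0^{\ell-1}y_2a_0b_0^{n+1}z&=f(b_0,b_1).
\end{split}
\end{equation}
The Cartier divisor $\tilde E=\{t=0\}$ is $C\times C\times\mathbb P^2$, where $C$ is a smooth hyperelliptic curve. So $\tilde X$ is smooth along $\tilde E$. Being finite and flat over $\mathbb L$, it is then integral. The involution $(t,u,z)\mapsto(-t,-u,-z)$ has its fixed locus in $\tilde E$, of codimension three in $\tilde X$. Let $X$ be the quotient and $E$ the image of $\tilde E$. Since $\mathbb L$ contracts to an affine cone, $X\to X_0=\Spec\Gamma(X,\Oh_X)$ is projective, contracts $E$ to a point $o$, and is an isomorphism elsewhere. The variety $X_0$ is smooth in a punctured neighbourhood of $o$.

By adjunction $\omega_{\tilde X}$ is the pullback of $\Oh(n-1,n-1,\ell-3)$. Its residue generator is odd under the involution, because $dt$ and the derivatives of the equations \eqref{cover} with respect to $u$ and $z$ are all three odd. Near $E$ we thus have the following identifications:
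\begin{align*}
\omega_X&=\text{odd sections of }\Oh(n-1,n-1,\ell-3),\\
\omega_X(-E)&=t\cdot\text{even sections of }\Oh(n,n,n),\\
\Oh_X(-E)&=t\cdot\text{odd sections of }\Oh(1,1,\ell).
\end{align*}
The odd part of $\Oh_{\tilde E}$ is $\Oh_Q(-n,0,0)u\oplus\Oh_Q(0,-n,0)z$. Hence $\Oh_{\tilde E}(i,j,l)$ has no odd sections if $i,j<n$. On every open neighbourhood $\Omega$ of $E$ it follows that
\begin{equation}\label{fixed}
\begin{split}
\Gamma(\Omega,\omega_X)&=\Gamma(\Omega,\omega_X(-E)),\\
\Gamma(\Omega,\Oh_X(-E))&=\Gamma(\Omega,\Oh_X(-2E)).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: a map to $\mathbb A^5$.} With $\tau=ty_0^\ell$, define regular functions on $X_0$ by
$$(x_1,\ldots,x_5)=(\tau^2a_0^2b_0^2,\ \tau^2a_0a_1b_0^2,\ \tau^2a_0^2b_0b_1,\ \tau^nb_0^nu,\ \tau^na_0^nz).$$
Where none of them vanishes, we can put $a_0=b_0=y_0=1$ and solve \eqref{cover} for $y_1$ and $y_2$. This part of $\tilde X$ is a torus with coordinates $t,a_1,b_1,u,z$. Since $n$ is odd, the $x_j$ are coordinates on its quotient.

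The matrix $(\min(i,j))$ is positive and unimodular. The functions $\prod_jx_j^{\min(i,j)}$, for $1\le i\le5$, therefore define a morphism $X_0\to\mathbb A^5=\Spec R$ which is an isomorphism over the torus and sends everything else to the origin. Thus $\Gamma(X_0,\Oh_{X_0})=R[r_1/h,\ldots,r_e/h]$, where $r_i\in R$ and $h$ is a power of the product of the coordinates. Moreover, $\fkm^\nu\subset h\,\Gamma(X_0,\Oh_{X_0})$ for large $\nu$. So $X_0$ is a chart of the blowup of $(h,r_1,\ldots,r_e)+\fkm^\nu$.

Resolve the singularities of this blowup away from $o$, and call the result $Y_0$. Let $\mu\colon Y\to Y_0$ replace $o$ by $E$, as in Step 1. Then $Y\to\mathbb A^5$ is projective and an isomorphism outside the origin. The variety $Y$ is smooth outside $E$ and has only quotient singularities, which are rational.

\smallskip
\emph{Step 3: the ideals.} Extend the pullback of $\Oh_Q(1,1,1)$ from a neighbourhood of $E$ to a Cartier divisor $H_0$ on $Y$. It is $\mu$-ample and $\mu$-generated. By Step 1, $K_Y-E-nH_0$ is trivial near $E$, so it equals $\mu^*B$ for a Cartier divisor $B$. Take $M_0$ ample on $Y_0$ and $j$ large. Then $H=H_0+j\mu^*M_0$ is ample and globally generated, while $M=\mu^*(njM_0-B)$ is globally generated and trivial near $E$. We have $K_Y+M=E+nH$.

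As $R$ is factorial, $H\sim-F$ and $M\sim-D$ for exceptional divisors $F$ and $D$. Linearly equivalent exceptional divisors coincide, so
$$K_Y-D=E-nF.$$
Set $J=\Gamma(Y,\Oh_Y(-F))$ and $I=\Gamma(Y,\Oh_Y(-D))$. Then $J$ is $\fkm$-primary, $Y$ is its normalized blowup, and $E$ defines a Rees valuation $v$ of $J$. Since $Y$ has rational singularities and $D$ is trivial near $E$, \eqref{fixed} gives
$$\adj(I)=\Gamma(Y,\Oh_Y(K_Y-D))=\Gamma(Y,\Oh_Y(K_Y-D-E))=\ol{J^n}.$$
It also gives
$$I_n=\Gamma(Y,\Oh_Y(-D-E))=\Gamma(Y,\Oh_Y(-D-2E)).$$
Hence $v(I_n)\ge nv(J)+k_v+1$. After localizing at the origin, Lemma~\ref{formal} shows that $\adj(I_n)\ne\ol{J^n}$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

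\bibitem[dFH]{dFH} T.~de Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. 145 (2009), 393--414.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. 18 (2005), 655--684.

\bibitem[HMX]{HMX} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

\bibitem[HY]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.

\bibitem[H]{H} J.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001), 2665--2671.

\bibitem[HS]{HS} R.~H\"ubl and I.~Swanson, \emph{Adjoints of ideals}, Michigan Math. J. 57 (2008), 447--462.

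\bibitem[HNO]{HNO} E.~Hyry, Y.~Nakamura and L.~Ojala, \emph{Adjoint ideals and Gorenstein blowups in two-dimensional regular local rings}, arXiv:math/0601327.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LL]{LL} R.~Lazarsfeld and K.~Lee, \emph{Local syzygies of multiplier ideals}, Invent. Math. 167 (2007), 409--418.

\bibitem[L1]{L1} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IHES 36 (1969), 195--279.

\bibitem[L2]{L2} J.~Lipman, \emph{Adjoints of ideals in regular local rings}, with an appendix by S.~D.~Cutkosky, Math. Res. Lett. 1 (1994), 739--755.

\bibitem[LW]{LW} J.~Lipman and K.~Watanabe, \emph{Integrally closed ideals in two-dimensional regular local rings are multiplier ideals}, Math. Res. Lett. 10 (2003), 423--434.

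\bibitem[T]{T} K.~Tucker, \emph{Integrally closed ideals on log terminal surfaces are multiplier ideals}, Math. Res. Lett. 16 (2009), 903--908.

\end{thebibliography}

\end{document}
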